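\documentclass[leqno, 12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb,indentfirst}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\End}{\mathrm{End}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}

\begin{document}

\title{A Short Proof of Mesyan's Theorem on Triangularizable Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let $V$ be a vector space of any dimension over a field $k$. Mesyan proved that an algebra of linear transformations of $V$ is triangular in some well-ordered basis exactly when it lies in an algebra whose Jacobson radical is topologically nilpotent, and whose quotient by that radical is topologically a product of copies of $k$. We give a short self-contained proof of this theorem, including its supplement on radicals of closed algebras. The idea is to look for common eigenvectors in $\End_k(V)$ rather than in quotients of $V$. This leads to a triangularization criterion for arbitrary sets of transformations, which also yields Mesyan's extension of Levitzki's theorem.

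\medskip

\noindent
\emph{Keywords:} simultaneous triangularization, well-ordered basis, common eigenvector, Jacobson radical, topological nilpotence

\noindent
\emph{2020 MSC numbers:} 15A04, 16S50 (primary); 16N20, 16W80 (secondary)
\end{abstract}

\section{Introduction}

Let $\End_k(V)$ be the algebra of linear transformations of a vector space $V$ over a field $k$. A set $X \subseteq \End_k(V)$ is called \emph{triangularizable} if some basis of $V$ can be well-ordered so that each of its initial segments spans an $X$-invariant subspace. In finite dimensions this says that the members of $X$ can be put in upper-triangular form simultaneously. The general notion is due to Mesyan~\cite{M1,M2}.

The main result of~\cite{M2}, Theorem 22 there, extends McCoy's theorem~\cite{McCoy} on algebras of matrices. It says that the triangularizable subalgebras $R$ of $\End_k(V)$ are those lying in some subalgebra $A$ for which $\rad(A)$ is topologically nilpotent and $A/\rad(A)$ is topologically isomorphic to a power $k^{\Omega}$ of $k$. It adds that $\rad(R) = R \cap \rad(A)$ when $R$ is closed. We reprove this in full, as Theorem~\ref{main-theorem}, from three lemmas whose proofs take a few lines each. Beyond elementary algebra and topology, only Zorn's lemma is assumed.

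The original proof, which is the only one we know of, reduces triangularization by transfinite recursion to finding invariant lines, for properties that pass to quotient spaces~\cite[Lemma 7]{M2}. This reduction is applied twice: first to topologically nilpotent sets~\cite[Theorem 10]{M2}, and then, using the first result, to algebras with enough orthogonal idempotents modulo such a set~\cite[Lemma 19]{M2}. Each application requires showing that the hypotheses pass to quotients. We instead let $X$ act on $\End_k(V)$ by left multiplication, and consider its common eigenvectors modulo a topologically nilpotent set $J$. If their span has $1$ in its closure, then $X$ is triangularizable (Lemma~\ref{tri-lemma}). The reason is that evaluation at $v \in V$ turns an eigenvector modulo $J$ into an eigenvector modulo any subspace containing $J(v)$. So one maximality argument suffices, and no hypothesis has to be transferred to a quotient. We use no relations among idempotents, and we do not need to triangularize the radical first. In fact the extension~\cite[Theorem 10]{M2} of Levitzki's theorem~\cite{Levitzki} comes out as the case $J=X$ (Corollary~\ref{Levitzki-cor}).

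In the other half of the original proof, the radical is identified with the set of all topologically nilpotent elements~\cite[Proposition 17]{M2}, by means of criteria for invertibility and topological nilpotence from~\cite{M1}, and the diagonal map is shown to be open by computing the images of basic open sets~\cite[Proposition 21]{M2}. Here a single observation on homomorphisms into $k^{\Omega}$ (Lemma~\ref{rad-lemma}) gives both assertions about radicals without those criteria, and a continuous section of the diagonal map replaces the computation.

Several ingredients are borrowed. The descent that ends the proof of Lemma~\ref{tri-lemma} is the usual way of exploiting T-nilpotence in the sense of Bass~\cite{Bass}. It underlies the theorem of N\u{a}st\u{a}sescu and Popescu~\cite{NP} on semiartinian rings (see also~\cite{Gardner}), and topological versions occur in~\cite[Theorem 10]{M2} and in work of Positselski~\cite{Positselski}. The link between triangularization and semiartinian modules is explained by Edison, Iovanov, and Sistko~\cite{EIS}. Our evaluation step grew out of~\cite[Lemma 19]{M2}, where a preimage of a coordinate idempotent is applied to a vector killed by the radical. Lemma~\ref{strict-lemma} is the easy half of~\cite[Theorem 10]{M2}, with the same proof. In Lemma~\ref{rad-lemma}, the geometric series is used as in~\cite[Lemma 15]{M2}, and the opposite inclusion is a standard argument, applied to the full triangular algebra by Koshlukov, Sch\"utzer, and Yasumura~\cite[Section 3]{KSY}. Our contribution is the criterion in Lemma~\ref{tri-lemma} and the shorter route to the theorem.

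\section{Preliminaries}

Throughout, $k$ is a field and $V$ is a nonzero $k$-vector space. As in~\cite{M2}, algebras, subalgebras, and homomorphisms are unital. We write $\langle Y \rangle$ for the linear span of a set $Y$, and $X(v) = \{T(v) \mid T \in X\}$ for $X \subseteq \End_k(V)$ and $v \in V$. The Jacobson radical $\rad(R)$ of a ring $R$ is the intersection of its maximal left ideals.

\subsection{Topologies}

We regard $k$ and $V$ as discrete, and give $k^{\Omega}$ the product topology. The algebra $\End_k(V)$ and its subalgebras carry the \emph{function topology}, which is the coarsest one making all the evaluations $T \mapsto T(v)$ continuous. If $J$ is an ideal of a subalgebra $A$, then $A/J$ has the quotient topology. The projection $A \to A/J$ is continuous, and it is also open, since for open $U \subseteq A$ the set $U+J$ is a union of translates of $U$.

A set $J \subseteq \End_k(V)$ is \emph{topologically nilpotent} if $T_n \cdots T_1 \to 0$ for every sequence $T_1, T_2, \ldots$ in $J$. Equivalently, for every such sequence and every $v \in V$ there is an $n$ with $T_n \cdots T_1(v) = 0$.

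\subsection{Triangular Sets}

Given a well-ordered basis $(\B, \leq)$ of $V$ and $b \in \B$, put
$$V_{\leq b} = \langle \{c \in \B \mid c \leq b\} \rangle \quad \text{and} \quad V_{< b} = \langle \{c \in \B \mid c < b\} \rangle.$$
A transformation $T$ is \emph{triangular} in this basis if $T(b) \in V_{\leq b}$ for all $b$, and \emph{strictly triangular} if $T(b) \in V_{<b}$ for all $b$. A set is (\emph{strictly}) \emph{triangularizable} if all its members are (strictly) triangular in one well-ordered basis.

A triangular $T$ preserves $V_{\leq b}$ and $V_{<b}$, so it acts on the line $V_{\leq b}/V_{<b}$ by a scalar $\delta_b(T)$, the coefficient of $b$ in $T(b)$. Thus the triangular transformations form a subalgebra, and each $\delta_b$ is a homomorphism from that subalgebra to $k$.

\section{Triangularization Criterion}

The next definition and lemma require no algebraic structure on the sets involved.

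\begin{definition}
Let $X, J \subseteq \End_k(V)$. We call $E \in \End_k(V)$ an \emph{eigenvector of $X$ modulo $J$} if $TE \in kE + J$ for all $T \in X$. We allow $E$ to be zero or to lie in $J$.
\end{definition}

\begin{lemma} \label{tri-lemma}
Let $X, J \subseteq \End_k(V)$, with $J$ topologically nilpotent. If $1$ lies in the closure of the span of the eigenvectors of $X$ modulo $J$, then $X$ is triangularizable.
\end{lemma}

\begin{proof}
Consider the well-ordered linearly independent subsets $(\C, \leq)$ of $V$ such that $X(c) \subseteq \langle \{d \in \C \mid d \leq c\} \rangle$ for all $c \in \C$, and order them by the relation of being an initial segment. The empty set is one of them, and so is the union of any chain. By Zorn's lemma there is a maximal one, and we must show that its span $W$ is $V$. For all $u \in V$,
\begin{equation} \label{max-eq}
X(u) \subseteq ku + W \quad \text{implies} \quad u \in W,
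\end{equation}
since otherwise $u$ could be appended as a new greatest element.

Suppose that $v \in V$ satisfies $J(v) \subseteq W$. If $E$ is an eigenvector of $X$ modulo $J$, then
$$X(E(v)) \subseteq kE(v) + J(v) \subseteq kE(v) + W,$$
so $E(v) \in W$, by~\eqref{max-eq}. By hypothesis, some linear combination of such $E$ agrees with $1$ at $v$. Hence $v \in W$.

In other words, every vector outside $W$ is sent outside $W$ by some member of $J$. Starting from any $v \notin W$, we could therefore choose $T_1, T_2, \ldots \in J$ in turn so that $T_n \cdots T_1(v) \notin W$ for all $n$. This is impossible, as one of these vectors must be $0$. So $W = V$.
\end{proof}

\section{Strictly Triangular Sets}

The following lemma supplies the topologically nilpotent sets that we need.

\begin{lemma} \label{strict-lemma}
Every strictly triangularizable subset of $\End_k(V)$ is topologically nilpotent.
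\end{lemma}

\begin{proof}
Fix a well-ordered basis, and for $v \neq 0$ let $\ell(v)$ be the greatest basis vector occurring in $v$. If $T$ is strictly triangular and $T(v) \neq 0$, then $\ell(T(v)) < \ell(v)$. So if $T_1, T_2, \ldots$ were strictly triangular and no $T_n \cdots T_1(v)$ were zero, then the $\ell(T_n \cdots T_1(v))$ would form an infinite descending sequence in a well-ordered set.
\end{proof}

The converse is not used later, but it is now immediate.

\begin{corollary}[Theorem 10 in \cite{M2}] \label{Levitzki-cor}
Every topologically nilpotent set $X \subseteq \End_k(V)$ is strictly triangularizable.
\end{corollary}

\begin{proof}
Since $1$ is an eigenvector of $X$ modulo $X$, Lemma~\ref{tri-lemma} makes $X$ triangular in some well-ordered basis $\B$. Given $T \in X$ and $b \in \B$, choose $n$ with $T^n(b) = 0$. Then $\delta_b(T)^n = \delta_b(T^n) = 0$, so $\delta_b(T) = 0$.
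\end{proof}

\section{Radicals}

Both statements about radicals in the main theorem are instances of the next lemma.

\begin{lemma} \label{rad-lemma}
Let $R$ be a closed subalgebra of $\End_k(V)$, and let $\phi : R \to k^{\Omega}$ be a $k$-algebra homomorphism whose kernel $I$ is topologically nilpotent. Then $I = \rad(R)$.
\end{lemma}

\begin{proof}
The kernels of the coordinates of $\phi$ are ideals of codimension $1$, hence maximal left ideals. Their intersection is $I$, so $\rad(R) \subseteq I$.

Suppose that some maximal left ideal $M$ does not contain $I$. Then $M + I = R$, so $1 - T \in M$ for some $T \in I$. On each vector the series $\sum_{i \geq 0} T^i$ has only finitely many nonzero terms. It therefore converges to a transformation $S$ with $S(1-T) = 1$, and $S \in R$ because $R$ is closed. This gives the contradiction $1 \in M$. Hence $I \subseteq \rad(R)$.
\end{proof}

\section{Triangularizable Algebras}

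We can now prove Mesyan's theorem.

\begin{theorem}[Theorem 22 in \cite{M2}] \label{main-theorem}
For a nonzero vector space $V$ over any field $k$, the following conditions on a $k$-subalgebra $R \subseteq \End_k(V)$ are equivalent.
\begin{enumerate}
\item[$(1)$] $R$ is triangularizable.
\item[$(2)$] There are a $k$-subalgebra $A$ with $R \subseteq A \subseteq \End_k(V)$ and a set $\Omega$, such that $\rad(A)$ is topologically nilpotent and the topological $k$-algebras $A/\rad(A)$ and $k^{\Omega}$ are isomorphic.
\end{enumerate}
Furthermore, if $R$ is closed, then $\rad(R) = R \cap \rad(A)$ for every $A$ as in $(2)$.
\end{theorem}

\begin{proof}
Assume that $R$ is triangular in a well-ordered basis $\B$. Let $A \supseteq R$ be the algebra of all transformations triangular in $\B$, and consider the homomorphism $\delta = (\delta_b)_{b \in \B} : A \to k^{\B}$. Both the condition $T(b) \in V_{\leq b}$ and the scalar $\delta_b(T)$ depend only on $T(b)$, so $A$ is closed and $\delta$ is continuous. The kernel of $\delta$ consists of the strictly triangular transformations. It is topologically nilpotent, by Lemma~\ref{strict-lemma}, and so equals $\rad(A)$, by Lemma~\ref{rad-lemma}. For $a \in k^{\B}$ let $\sigma(a) \in A$ be the diagonal transformation $b \mapsto a_b b$. Then $\delta(\sigma(a)) = a$, and $\sigma$ is continuous, since for each $v$ the vector $\sigma(a)(v)$ depends on only finitely many coordinates of $a$. Thus $\delta$ induces a continuous isomorphism $A/\rad(A) \to k^{\B}$, with continuous inverse $a \mapsto \sigma(a) + \rad(A)$. This proves (2).

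Now assume (2), and put $J = \rad(A)$. The composite $\phi : A \to A/J \to k^{\Omega}$ is an open surjective homomorphism with kernel $J$. Let
$$\E = \{E \in A \mid \phi(E) \text{ has at most one nonzero coordinate}\}.$$
For $T \in R$ and $E \in \E$ we have $\phi(T)\phi(E) \in k\phi(E)$, that is, $TE \in kE + J$. So $\E$ consists of eigenvectors of $R$ modulo $J$. The span $\langle \E \rangle$ contains $J$ and maps onto the dense subspace $D \subseteq k^{\Omega}$ of finitely supported families. Hence $\langle \E \rangle = \phi^{-1}(D)$, which is dense in $A$, being the preimage of a dense set under an open map. In particular $1$ lies in its closure, and Lemma~\ref{tri-lemma} gives (1).

The last assertion is Lemma~\ref{rad-lemma} applied to the restriction of $\phi$ to $R$, whose kernel is $R \cap \rad(A)$.
\end{proof}

The proof that (2) implies (1) uses the openness of $\phi$, but not its continuity. We close with an example showing that continuity would not be enough. (The topology of $k^{\Omega}$ plays a similar role for the diagonalizable algebras of~\cite{IMR}.)

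\begin{example}
Let $V = k^{\Z}$, and let $A \subseteq \End_k(V)$ consist of the multiplications by elements of $k^{\Z}$. Then $\rad(A) = 0$, and evaluation at the constant family $1$ is a continuous algebra isomorphism $A \to k^{\Z}$. Suppose that $A$ is triangular in a well-ordered basis, and let $b$ be the least basis vector outside the subspace $D$ of finitely supported families. Then $A(b) \subseteq kb + D$. Now split the support of $b$ into two infinite sets. Multiplying $b$ by the characteristic function of one of them gives a vector outside $kb + D$. So $A$ is not triangularizable. \hfill $\Box$
\end{example}

\begin{thebibliography}{00}

\bibitem{Bass} H.\ Bass, \emph{Finitistic dimension and a homological generalization of semi-primary rings,} Trans.\ Amer.\ Math.\ Soc.\ \textbf{95} (1960) 466--488.

\bibitem{EIS} J.\ R.\ Edison, M.\ C.\ Iovanov, and A.\ Sistko, \emph{Ore extensions and infinite triangularization,} arXiv:2007.12512 (2020).

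\bibitem{Gardner} B.\ J.\ Gardner, \emph{Some aspects of T-nilpotence II: Lifting properties over T-nilpotent ideals,} Pacific J.\ Math.\ \textbf{59} (1975) 445--453.

\bibitem{IMR} M.\ C.\ Iovanov, Z.\ Mesyan, and M.\ L.\ Reyes, \emph{Infinite-dimensional diagonalization and semisimplicity,} arXiv:1502.05184 (2015).

\bibitem{KSY} P.\ Koshlukov, W.\ Sch\"utzer, and F.\ Yasumura, \emph{Nonassociative gradings on infinite-dimensional triangular algebras,} arXiv:2611.11767 (2026).

\bibitem{Levitzki} J.\ Levitzki, \emph{\"Uber nilpotente Unterringe,} Math.\ Ann.\ \textbf{105} (1931) 620--627.

\bibitem{McCoy} N.\ H.\ McCoy, \emph{On the characteristic roots of matric polynomials,} Bull.\ Amer.\ Math.\ Soc.\ \textbf{42} (1936) 592--600.

\bibitem{M1} Z.\ Mesyan, \emph{Infinite-dimensional triangularization,} arXiv:1608.08282 (2016).

\bibitem{M2} Z.\ Mesyan, \emph{Infinite-dimensional triangularizable algebras,} arXiv:1803.07214 (2018).

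\bibitem{NP} C.\ N\u{a}st\u{a}sescu and N.\ Popescu, \emph{Anneaux semi-artiniens,} Bull.\ Soc.\ Math.\ France \textbf{96} (1968) 357--368.

\bibitem{Positselski} L.\ Positselski, \emph{Contramodules over pro-perfect topological rings,} arXiv:1807.10671 (2018).

\end{thebibliography}

\end{document}
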